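# An exact, loss-independent stability threshold for soliton crystals generated by two lasers in optical fibres

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two equally intense continuous-wave lasers with frequency separation $LFS$ create a soliton crystal in a fibre with anomalous dispersion. So far, the power at which the crystal ceases to be stable has only been estimated numerically. We study the amplification of noise between the comb lines in the nonlinear Schrödinger equation with loss, and prove that it changes character at the input power
$$P_*=\frac{j_0^2\pi^2}{4}\,\frac{|\beta_2|\,LFS^2}{\gamma}\approx14.27\,\frac{|\beta_2|\,LFS^2}{\gamma},$$
where $j_0$ is the first zero of the Bessel function $J_0$. Below $P_*$, the gain in a window midway between the comb lines is bounded by one constant, for all distances and all loss profiles. At and above $P_*$, almost every sideband is amplified by $e^{c/\alpha}$ when the loss $\alpha$ is small. A small imbalance between the lasers lowers the lossless threshold by an amount proportional to the $2/3$ power of the imbalance.

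## 1. Introduction

The beat signal of two lasers develops in an optical fibre into a periodic pulse train whose spectrum is a frequency comb. Such a comb can calibrate an instrument only while the gaps between its lines stay empty. It therefore matters at which power noise begins to fill them.

Zajnulina et al. [1,2] call the low-power pulse train a soliton crystal. Using Soliton Radiation Beat Analysis (SRBA), they described it in [1] by a fundamental spatial frequency and a power threshold for its dissolution. In their simulations the threshold scaled as $1/\gamma$, disappeared at realistic loss, and did not react to a 10% difference between the laser intensities. Later work on phase-modulated inputs also obtained its thresholds numerically [3].

The growth of noise on this pulse train was calculated by Armaroli and Trillo [4] in a lossless four-mode truncation, and was observed in [5]. For a single plane wave, Segur et al. [6] proved that any fixed damping makes the total growth finite. In the lossless case, instabilities of periodic waves are known to be linked to the non-real Zakharov–Shabat spectrum [7,8], whose general structure is studied in [9]. None of these works gives an exact threshold for the two-laser input. Moreover, loss destroys the conservation laws on which the spectral approach rests.

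Here we obtain the threshold in closed form, without truncation, and prove that loss does not move it. The main new step is a differential inequality showing that loss cannot carry the field out of the stable region. We treat the noise to first order and omit third-order dispersion, self-steepening and the Raman effect, which are included in [1]. Our threshold is defined by noise gain, and we do not identify it with a particular line in the SRBA plots.

Sec. 2 sets up the model and Sec. 3 develops the spectral tools. The results are stated and proved in Sec. 4, and Sec. 5 concludes.

## 2. Setup and mathematical model

The field envelope obeys
$$A_z=-\tfrac{i}{2}\beta_2A_{tt}+i\gamma|A|^2A-\tfrac{\alpha}{2}A,\qquad A(0,t)=\sqrt{P_0}\cos(\pi\,LFS\,t),$$
with $\beta_2<0$. We measure time in units of $1/(\pi LFS)$, distance in units of $L_0=1/(\pi^2|\beta_2|LFS^2)$, and power in units of $1/(\gamma L_0)$. This gives
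$$iu_z+\tfrac12u_{tt}+|u|^2u=-\tfrac i2\alpha(z)u,\qquad u(0,t)=a\cos t,\qquad a^2=\gamma P_0L_0. \tag{1}$$
A *loss profile* is any piecewise continuous function $\alpha(z)\ge0$. The solution is global, smooth and even in $t$. It is also antiperiodic, $u(t+\pi)=-u(t)$, so the comb lines are its odd harmonics. All fields $u$ below are antiperiodic, and $\langle\cdot\rangle$ denotes the mean over $[0,\pi]$.

We write a small perturbation as $e^{-\frac12\int_0^z\alpha}(p+\bar q)$, which measures it relative to the decaying comb. Then $V=(p,q)$ satisfies
$$ip_z+\tfrac12p_{tt}+2|u|^2p+u^2q=0,\qquad -iq_z+\tfrac12q_{tt}+2|u|^2q+\bar u^2p=0. \tag{2}$$
Sidebands at offsets $\pm\nu\,LFS$ from the comb lines, with $0<\nu\le\frac12$, correspond to $V(t+\pi)=-e^{2\pi i\nu}V(t)$. The **gain** $\Gamma(\nu,z)$ is the norm of the map $V(0)\mapsto V(z)$ in $L^2(0,\pi)^2$. The value $\nu=\frac12$ describes period doubling of the pulse train.

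A **protected window** is an interval $[\nu_0,\frac12]$, with $\nu_0<\frac12$, on which $\Gamma$ is bounded uniformly in $\nu$, in $z$ and in the loss profile.

We first bound the field itself. Put
$$m=\langle|u|^2\rangle,\qquad s=\langle|u_t|^2\rangle/m,\qquad \kappa=\langle|u|^4\rangle/m^2 .$$

**Lemma 1.** For any smooth antiperiodic input, $\|u(z)\|_{H^1}\le Ce^{-\frac12\int_0^z\alpha}$, with $C$ independent of the loss profile. For the input in (1) with $a^2\le\frac32$, we have $m\le\frac34$ and $s<2$ for all $z$.

*Proof.* The mass and energy balances read $m'=-\alpha m$ and $(s-\kappa m)'=-\kappa m'$. Taking maxima over $[0,z]$, we obtain
$$s_{\max}\le s(0)+m(0)\,[\kappa_{\max}-\kappa(0)].$$
Since $\kappa\le\|u\|_\infty^2/m\le1+\pi\sqrt s$, this bounds $s$ and proves the first claim.

An even antiperiodic field vanishes at $t=\pm\pi/2$. The sharp inequality $\int|u|^4\le3^{-1/2}\|u\|_2^3\|u_t\|_2$ on the line [10], applied to one pulse, then gives $\kappa\le\pi\sqrt{s/3}$. We have $s(0)=1$, $\kappa(0)=\frac32$ and $m(0)\le\frac34$. So $s_{\max}\ge2$ would imply $s_{\max}\le1.37\sqrt{s_{\max}}-\frac18$, which is impossible. ∎

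Two consequences will be used. First,
$$\int_0^\infty\alpha\|u\|_{H^1}\,dz\le2C \tag{3}$$
for every loss profile. Second, (2) gives $\partial_z\log\|V\|\le\|u\|_\infty^2$, so for constant $\alpha>0$,
$$\Gamma(\nu,z)\le e^{C'/\alpha}. \tag{4}$$
Thus any fixed loss makes the gain finite at every power, as it does for the plane wave [6]. This agrees with the stabilisation seen in [1]. The question is whether the gain really grows like (4) when the loss is weak. That is the relevant limit, since 0.2 dB/km corresponds to $\alpha\approx0.03$ for the parameters of [1].

## 3. Method: Floquet discriminant and sideband modes

### 3.1. The discriminant

For $\alpha=0$, Eq. (1) is the compatibility condition of $\psi_t=(-i\lambda\sigma_3+Q)\psi$ and $\psi_z=W\psi$, where $\sigma_k$ are the Pauli matrices and
$$Q=\begin{pmatrix}0&u\\-\bar u&0\end{pmatrix},\qquad W=-i\lambda^2\sigma_3+\lambda Q+\frac i2\begin{pmatrix}|u|^2&u_t\\ \bar u_t&-|u|^2\end{pmatrix}.$$
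Let $T(t,\lambda)$ be the fundamental matrix of the first equation, with $T(0,\lambda)=I$. Define
$$R(\lambda)=i\sigma_3T(\pi,\lambda),\qquad G(\lambda)=\tfrac12\operatorname{tr}R(\lambda).$$
Then $\det R=1$ and $R(\bar\lambda)^*=R(\lambda)^{-1}$. The function $G$ is entire and is real on the real axis. Without loss, $R_z=[W|_{t=0},R]$, so $G$ is conserved.

We use the standard estimate [11, Ch. I]
$$T(t,\lambda)=e^{-i\lambda t\sigma_3}+O\big(e^{|\operatorname{Im}\lambda|t}/|\lambda|\big),\qquad0\le t\le\pi. \tag{5}$$
It is uniform on bounded sets in $H^1$, also when $u$ and $\bar u$ are replaced by independent functions. For $u=0$ we have $G=\sin\pi\lambda$. By Rouché's theorem, $G$ has exactly $2N+1$ zeros in $|\lambda|<N+\frac12$ for large $N$.

### 3.2. Expansion in modes

A *mode* is a pair $(\lambda,\rho)$ with $\rho=\pm e^{i\pi\nu}$ and $G(\lambda)=\pm\cos\pi\nu$, the two signs being equal. Its Bloch solution $\psi$ is defined by $R\psi(0)=\rho\psi(0)$ and $\langle|\psi|^2\rangle=1$. It satisfies $i\sigma_3\psi(t+\pi)=\rho\psi(t)$.

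The vector $S=(\psi_1^2,-\psi_2^2)$ then has the periodicity required of $V$. The use of such squared eigenfunctions is classical [12,7], but we need estimates that are uniform in $u$. We call $(u,\nu)$ *regular* if all roots of $G=\pm\cos\pi\nu$ are simple.

**Lemma 2.** Let $\mathcal K$ be a set of regular pairs $(u,\nu)$ that is bounded in $H^1$ and compact in $C^0\times(0,\frac12]$. There are $C,\delta>0$ such that the following holds on $\mathcal K$.

- Every $V$ has a unique expansion $V=\sum b_nS_n$, and $C^{-1}\|V\|\le\|b\|_{\ell^2}\le C\|V\|$.
- If $\|\tilde u-u\|_{H^1}\le\delta$, the coefficients of $V$ in the corresponding modes of $\tilde u$ satisfy $\big\||\tilde b|-|b|\big\|_{\ell^2}\le C\|\tilde u-u\|_{H^1}\|V\|$.

*Proof.* For $u=0$ the $S_n$ form an orthonormal Fourier basis. By (5) and Rouché's theorem, the modes of $u$ are in bijection with these free modes. All but boundedly many have $\lambda_n$ within $O(1/n)$ of the free value. They are real, because each is the only root of its equation in a disc centred on the real axis.

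The eigenprojection is $\Pi=(R-\rho^{-1})/(\rho-\rho^{-1})$, and $|\rho-\rho^{-1}|=2\sin\pi\nu$. Hence $S_n$ is, up to a phase, within $O(1/n)$ of its free counterpart. So the map $\mathcal S:b\mapsto\sum b_nS_n$ is the sum of a unitary and a Hilbert–Schmidt operator.

To see that $\mathcal S$ is injective, take modes $(\lambda,\rho)$ and $(\lambda',\rho')$ with Bloch solutions $\psi$ and $\phi$. The function $f=\phi^*\psi$ satisfies $f(t+\pi)=\pm f(t)$ and
$$(f^2)_t=-2i(\lambda-\bar\lambda')\,f\,\phi^*\sigma_3\psi,\qquad f\,\phi^*\sigma_3\psi=S[\phi]^*\sigma_3S[\psi].$$
The pairing $\int_0^\pi S[\phi]^*\sigma_3S[\psi]\,dt$ therefore vanishes unless $\lambda'=\bar\lambda$.

If $\lambda'=\bar\lambda$, then $f$ is constant, and it is zero when $\rho'=-\rho$. When $\rho'=\rho$, the row $\phi(0)^*$ is a left eigenvector of $R(\lambda)$ for $\rho$, so $f\ne0$. First-order perturbation theory then gives
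$$-i\rho\int_0^\pi\phi^*\sigma_3\psi\,dt=f\,\frac{d\rho}{d\lambda}=\frac{2fG'(\lambda)}{1-\rho^{-2}}\neq0 .$$
Each mode thus pairs with exactly one mode. So $\mathcal S$ is injective, and it is invertible by the Fredholm alternative.

The $O(1/n)$ estimate is uniform, so $\mathcal S$ is norm-continuous on $\mathcal K$ up to phases and relabelling. Compactness gives the first claim.

For the second claim, replace $(u,\bar u)$ by $(u+\varepsilon v,\bar u+\varepsilon\bar v)$, with $\|v\|_{H^1}=1$ and $\varepsilon$ complex. Continue the Bloch solutions by applying $\Pi(\varepsilon)$ to their initial values. Then $\mathcal S(\varepsilon)$ is analytic and uniformly bounded on a fixed disc. Cauchy's estimate gives $\|\mathcal S(\varepsilon)-\mathcal S(0)\|\le C|\varepsilon|$, and the same follows for the inverses. For real $\varepsilon$, restoring the normalisation changes each coefficient by a factor $1+O(\varepsilon)$. ∎

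Without loss, let $\psi_n$ evolve by $\psi_z=W\psi$. It remains a Bloch solution, and direct substitution shows that $(\psi_1^2,-\psi_2^2)$ solves (2). Hence
$$|b_n(z)|=|b_n(0)|\,\langle|\psi_n(z)|^2\rangle. \tag{6}$$
For real $\lambda_n$ the matrix $W$ is anti-Hermitian, so $|b_n|$ is constant.

With loss, consider a step $[z,z+L]$ and put $\varepsilon=\int_z^{z+L}\alpha\|u\|_{H^1}$. Let $u^\circ,V^\circ$ be the lossless continuations of $u(z),V(z)$. Lemma 1 and Gronwall's inequality give
$$\|u-u^\circ\|_{H^1}\le C_L\varepsilon,\qquad\|V-V^\circ\|\le C_L\varepsilon\|V(z)\| .$$
If $(u,\nu)$ stays in $\mathcal K$ and $\varepsilon$ is small, Lemma 2 yields
$$\big\||b(z+L)|-|b^\circ(z+L)|\big\|_{\ell^2}\le C_L\,\varepsilon\,\|b(z)\|_{\ell^2}. \tag{7}$$

### 3.3. Growth rates of non-real modes

The field is not periodic in $z$, so growth rates cannot be read off from Floquet multipliers. We use instead the subharmonicity of Lyapunov exponents, an idea familiar from [13].

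Fix a smooth input $u_0$ with discriminant $G_0$. Write $\lambda=\xi+i\eta$, and let $\Sigma$ be the Riemann surface $\rho+\rho^{-1}=2G_0(\lambda)$ over $\eta>0$.

**Lemma 3.** There is a harmonic function $h$ on $\Sigma$, odd under $\rho\mapsto1/\rho$, with
$$h=\tfrac{2}{\pi}\,\xi\log|\rho|+O(\min(\eta,1)) \tag{8}$$
and with the following property. Let $u_k$ be smooth lossless solutions on $[0,L_k]$, uniformly bounded in $H^1$, with $L_k\to\infty$ and $G_k\to G_0$ locally uniformly. Then their Bloch solutions satisfy
$$\frac1{2L_k}\log\frac{\langle|\psi(L_k)|^2\rangle}{\langle|\psi(0)|^2\rangle}\to h$$
locally uniformly on $\Sigma\setminus\{\rho=\pm1\}$.

*Proof.* Let $M=\sup|u_k|$ and $\chi=\psi^*\sigma_3\psi/|\psi|^2$. The Hermitian parts of the two Lax matrices give
$$\partial_t\log|\psi|=\eta\chi,\qquad\partial_z\log|\psi|=2\xi\eta\chi+r,\qquad|r|\le\eta M\sqrt{1-\chi^2}.$$
We also have $|\chi_t-2\eta(1-\chi^2)|\le2M\sqrt{1-\chi^2}$.

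If $\eta>M$, then $\chi_t>0$ at every zero of $\chi$, so the periodic function $\chi$ has no zeros. At a minimum of $|\chi|$ we get $\sqrt{1-\chi^2}\le M/\eta$. Hence $|r|\le M\min(\eta,M)$ for all $\eta>0$. Averaging over $t$ shows that the rates in the lemma are locally bounded and that every limit obeys (8).

Let $Y_k$ propagate $\psi_z=W\psi$ from $0$ to $L_k$ at $t=0$, and let $\Pi_k$ be the eigenprojection at $z=0$. Up to $O(1/L_k)$, the rate equals $h_k=L_k^{-1}\log\|Y_k\Pi_k\|$, which is subharmonic.

The eigenprojections are locally bounded, uniformly in $z$, and $\det Y_k=1$. Therefore
$$h_k(\lambda,\rho)+h_k(\lambda,1/\rho)=O(1/L_k).$$
So $h_k$ has the mean value property up to $O(1/L_k)$. Comparison with radial mollifications shows that subsequences converge locally uniformly to odd harmonic functions. By (8), these extend across the points $\rho=\pm1$.

If $h$ and $\tilde h$ are two limits, arising from any such sequences, then $|h-\tilde h|$ is a single-valued subharmonic function of $\lambda$. By (8) it is bounded and tends to zero as $\eta\to0$. It vanishes by the Phragmén–Lindelöf principle. ∎

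**Lemma 4.** Suppose that $(u_0,\nu)$ is regular and that some mode with $\operatorname{Im}\lambda>0$ has $h\ne0$. Then $\Gamma(\nu,z)$ grows exponentially in $z$ for $\alpha=0$. For all sufficiently small constant $\alpha>0$, we have $\sup_z\Gamma(\nu,z)\ge e^{c/\alpha}$ with some $c>0$.

*Proof.* The symmetry $\psi\mapsto(\bar\psi_2,-\bar\psi_1)$ shows that the modes $(\lambda,\rho)$ and $(\bar\lambda,\rho)$ have opposite rates. So the finite set $\mathcal U$ of modes with positive rate is not empty. With (6), this settles the case $\alpha=0$.

Let $h_0$ be the smallest rate in $\mathcal U$. Consider the fields that obey the bound of Lemma 1 and whose discriminant lies within $\delta$ of $G_0$ on a large disc. For small $\delta$ they form, with the given $\nu$, a set $\mathcal K$ as in Lemma 2, and the real roots stay real.

By Lemma 3 and (6), we can fix $\delta$ and a length $L$ with $e^{h_0L}\ge4$ such that a lossless step of length $L$ acts as follows. It multiplies $|b_n|$ by at least $e^{3h_0L/2}$ for $n\in\mathcal U$, and by at most $e^{h_0L/2}$ otherwise.

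On the disc we have $|\partial_zG|\le C\alpha$, so the lossy field stays in $\mathcal K$ for $z\le c_1/\alpha$. Let $B_1$ and $B_2$ be the $\ell^2$ norms of the coefficients inside and outside $\mathcal U$. For small $\alpha$, (7) shows that one step maps them to
$$B_1'\ge4e^{h_0L/2}B_1-\tfrac14(B_1+B_2),\qquad B_2'\le e^{h_0L/2}B_2+\tfrac14(B_1+B_2).$$
The condition $B_2\le B_1$ is preserved, and under it $B_1'\ge3B_1$. Starting with $B_2=0$ and making $\lfloor c_1/(\alpha L)\rfloor$ steps proves the claim. ∎

## 4. Results

Let $j_0=2.4048\ldots$ and $a_*=j_0/2$. The condition $a<a_*$ is the same as $P_0<P_*$.

**Theorem.** The soliton crystal (1) has a protected window if and only if $a<a_*$. More precisely:

1. If $a<a_*$, there are $\nu_0<\frac12$ and $C$, depending only on $a$, such that $\Gamma(\nu,z)\le C$ for all $\nu\in[\nu_0,\frac12]$, all $z\ge0$ and all loss profiles.
2. If $a\ge a_*$, let $\nu\in(0,\frac12)$ lie outside an exceptional set that has no accumulation point in $(0,\frac12)$. Then $\Gamma(\nu,z)$ grows exponentially in $z$ for $\alpha=0$. For all sufficiently small constant $\alpha>0$,
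$$e^{c/\alpha}\le\sup_z\Gamma(\nu,z)\le e^{C/\alpha},$$
where $c,C>0$ depend on $a$ and $\nu$.

For the parameters of [1], namely $\beta_2=-15$ ps²/km, $\gamma=2$ W⁻¹km⁻¹ and $LFS=100$ GHz, the threshold is $P_*=1.07$ W. The SRBA feature reported there lies at 1.8 W. Part 1 makes no claim about sidebands close to the comb lines, which can be amplified at low power too [4].

We first record the fundamental frequency. Sec. 4.2 then proves part 2, Sec. 4.3 proves part 1, and Sec. 4.4 treats unequal lasers.

### 4.1. Fundamental frequency

For constant $\alpha>0$ and any power, Lemma 1 shows that the nonlinear term in the equation for $e^{\alpha z/2}u$ is $O(e^{-\alpha z})$ in $H^1$. By Duhamel's formula, this rescaled field approaches a solution of the linear equation.

The harmonics $j$ and $j'$ of that solution are odd, so they beat with wavenumber $(j^2-j'^2)/2\in4\mathbb Z$. All surviving beat lines are therefore multiples of
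$$Z_0=\frac{4}{2\pi L_0}=2\pi|\beta_2|\,LFS^2 .$$
This is the known temporal Talbot frequency [14,3], and it agrees with the factor $X\approx2\pi$ fitted in [1].

### 4.2. Impact of the fibre nonlinearity

**The Bessel function.** For even $u$ we have $T(-t,\lambda)=\sigma_3T(t,-\lambda)\sigma_3$. Computing the trace over the cell $[-\pi/2,\pi/2]$ gives
$$G(\lambda)=\tfrac i2\operatorname{tr}\big[\sigma_3T(\tfrac\pi2,-\lambda)^{-1}T(\tfrac\pi2,\lambda)\big].$$
So $G$ is odd, and
$$\Phi(u):=\frac{G'(0)}\pi=\frac2\pi\int_0^{\pi/2}\tfrac12\operatorname{tr}(\sigma_3T^*\sigma_3T)\big|_{\lambda=0}\,dt. \tag{9}$$
For $u=a\cos t$ we have $T(t,0)=e^{i\sigma_2a\sin t}$. The integrand is then $\cos(2a\sin t)$, so
$$\Phi(a\cos t)=J_0(2a).$$
The same factor is familiar from driven two-level systems [15].

**The other zeros of $G$.** We use a tridiagonal reduction of the kind known for the Whittaker–Hill equation and related Dirac operators [16–18]. Since $T(2\pi)=-R^2$, we have $G(\lambda)=0$ exactly when a $2\pi$-periodic solution $\psi$ exists.

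For $\lambda\ne0$, the substitution $\varphi=e^{ia\sin t}(\psi_1+i\psi_2)$ turns the system into the equivalent equation
$$\varphi''-2ia\cos t\,\varphi'+\lambda^2\varphi=0 .$$
Let $\varphi_n$ be the Fourier coefficients of $\varphi$. Both $y_n=\sqrt n\,\varphi_n$ and $y_n=(-1)^n\sqrt n\,\varphi_{-n}$, for $n\ge1$, solve
$$\lambda^2y_n=(\mathcal Jy)_n:=n^2y_n-a\sqrt{n(n-1)}\,y_{n-1}-a\sqrt{n(n+1)}\,y_{n+1}.$$
The remaining equation only fixes $\varphi_0$. Thus $\lambda\neq0$ is a zero of $G$ exactly when $\lambda^2$ is an eigenvalue of $\mathcal J$. This operator is self-adjoint with compact resolvent, so $\lambda^2$ is real.

At $a=a_*$, the Bessel recurrence shows that $y_n=J_n(j_0)/\sqrt n$ is a null vector of $\mathcal J$. For general $a$, the same vector gives
$$(\mathcal Jy,y)=(1-a/a_*)\sum n^2y_n^2 .$$
Hence $\mathcal J$ has a negative eigenvalue for every $a>a_*$.

**A curve of non-real modes.** The function $F(\mu)=G(\sqrt\mu)^2$ is entire of order $\frac12$ and has only real zeros $\mu_n$. Therefore $F'/F=\sum(\mu-\mu_n)^{-1}$ has negative imaginary part when $\operatorname{Im}\mu>0$.

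If $a>a_*$, then $F$ has a zero of even order on the negative axis, where $F\le0$. If $a=a_*$, it has a zero of order at least three at the origin. In both cases a branch of $\{F>0\}$ leaves this zero into the upper half-plane. Along it, $d\mu/d\log F=F/F'$ has positive imaginary part. The branch therefore stays in the upper half-plane and meets no critical point.

In the first quadrant of the $\lambda$-plane, this gives an analytic curve $\lambda(g)$ on which $G=\pm g$, with a fixed sign. By (5), $\operatorname{Re}G$ has sign $(-1)^n$ on the line $\xi=n+\frac12$ for large $n$. So the curve is confined to a vertical strip. In that strip $|G|\to\infty$ as $\eta\to\infty$. Hence $g$ runs through all of $(0,\infty)$, and $\eta\to\infty$ along the curve.

**The rate does not vanish on this curve.** Parametrise $\Sigma$ near the curve by $\rho=\pm e^{i\vartheta}$ and $g=\cos\vartheta$. In a neighbourhood of the cross $(-\frac\pi2,\frac\pi2)\cup i\mathbb R$, we can write $h=\operatorname{Im}\Omega(\vartheta)$ with $\Omega$ holomorphic and odd.

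Suppose that the zeros of $h$ accumulate in $(0,\frac\pi2)$. Then $\Omega$ is real for real $\vartheta$. Being odd, it is imaginary for imaginary $\vartheta$, so $\operatorname{Re}\Omega=0$ on the part $g>1$ of the curve.

On the other hand, (5) and (8) give $h=\pm2\xi\eta+O(1)$ high up in a slightly wider strip. The gradient estimate for harmonic functions then gives $\Omega=\pm\lambda^2+O(\eta)$. Thus $\operatorname{Re}\Omega$ is unbounded along the curve, which is a contradiction.

The mode with $\vartheta=\pi\nu$ therefore has $h\ne0$ outside a discrete set of $\nu$. Regularity also fails only on a discrete set, because large roots are simple, locally uniformly in $\nu$. Lemma 4 and (4) now prove part 2. ∎

### 4.3. Impact of the optical losses

With loss, $G$ changes by an amount of order one along the fibre. We must show that its zeros nevertheless stay real and simple. The next lemma reduces this to the sign of one number.

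**Lemma 5.** Let $u$ be even, with $m\le\frac34$ and $s\le2$. Then $(-1)^nG(n+\frac12)>0$ for all $n\ge1$. If in addition $\Phi(u)>0$, all zeros of $G$ are real and simple.

*Proof.* Suppose that $G(\lambda)=0$ at $\lambda=n+\frac12$. Write $u=\sum\hat u_je^{ijt}$. The Bloch solution with $\rho=i$ has the form
$$\psi_1=\sum_{k\text{ even}}x_ke^{-ikt},\qquad\psi_2=\sum_{l\text{ odd}}y_le^{ilt},$$
and its coefficients satisfy
$$(\lambda-k)x_k=-i\sum_l\hat u_{-k-l}\,y_l,\qquad(\lambda-l)y_l=-i\sum_k\overline{\hat u_{-k-l}}\,x_k .$$
Multiply these by $\operatorname{sgn}(\lambda-k)\bar x_k$ and $\operatorname{sgn}(\lambda-l)\bar y_l$, sum, and take the real part. All pairs $k,l$ on the same side of $\lambda$ cancel.

Put $D=\sum|\lambda-k||x_k|^2+\sum|\lambda-l||y_l|^2$. The Cauchy–Schwarz inequality gives $D\le\sqrt H\,D$, where
$$H=\sum_{(\lambda-k)(\lambda-l)<0}\frac{|\hat u_{k+l}|^2}{|\lambda-k||\lambda-l|}=\sum_j|\hat u_j|^2\,w(|j-2n-1|),$$
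$$w(d)=\sum_{r=\frac12,\frac32,\dots}\frac1{r(r+d)}.$$
Here $r$ is the smaller of the two distances from $\lambda$. For fixed $j=k+l$, each $r$ occurs exactly once.

The function $w$ is decreasing, with $w(0)=\pi^2/2$, $w(2)=\frac43$, $w(4)=\frac{88}{105}$ and $w(6)<0.627$. The lines $j=\pm1$ together carry weight at most $w(2)+w(4)<2.172$. Any other pair $\pm j$ carries weight at most $w(0)+w(6)<5.562$.

Since $s\le2$, the lines with $|j|\ge3$ hold at most $\frac18$ of the mass. As $|\hat u_j|=|\hat u_{-j}|$, we obtain
$$H\le\tfrac38\big(\tfrac78\cdot2.172+\tfrac18\cdot5.562\big)<0.98 .$$
Hence $D=0$, a contradiction.

The same argument applies to $\tau u$ for $0\le\tau\le1$. So $G(n+\frac12)$ has the same sign as for $u=0$, which is the first claim.

It follows that $G$ has a zero in each interval $(n-\frac12,n+\frac12)$ with $|n|\ge2$. If $G'(0)>0$, it also vanishes at $0$, in $(0,\frac32)$ and in $(-\frac32,0)$. By the count in Sec. 3.1, these are all its zeros and they are simple. ∎

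The following inequality is the reason why loss does not move the threshold.

**Lemma 6.** Along an even solution of the equation in (1) with $m\le\frac34$,
$$\frac{d\Phi}{dz}\ge\alpha(z)\Big(\frac1{16}-\Phi\Big).$$

*Proof.* The lossless flow conserves $\Phi$. Hence $d\Phi/dz=-\frac\alpha2f'(1)$, where $f(\tau)=\Phi(\tau u)$. The integrand of (9) equals $1-2|T_{21}|^2$, so $f(0)=1$ and $f'(0)=0$.

Let $I(t)=\int_0^t|u|$. Since $T$ is unitary at $\lambda=0$, Duhamel's formula gives $\|\partial_\tau T\|\le I$ and $\|\partial_\tau^2T\|\le I^2$. The second $\tau$-derivative of the integrand is therefore at most $4I(t)^2\le2\pi mt$ in modulus. Averaging over $[0,\pi/2]$ gives $|f''|\le\pi^2m/2$.

Integration by parts now yields
$$f'(1)=2f(1)-2-\int_0^1(1-2\tau)f''(\tau)\,d\tau\le2\Phi-2+\frac{\pi^2m}4\le2\Phi-\frac18 .$$
The last step uses $3\pi^2/16<15/8$. ∎

**Proof of part 1.** Since $a^2<a_*^2<\frac32$, Lemmas 1 and 6 apply. For every loss profile and every $z$, the field lies in the set
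$$K=\Big\{u\text{ even}:\ \langle|u|^2\rangle\le\tfrac34,\ \ \langle|u_t|^2\rangle\le2\langle|u|^2\rangle,\ \ \Phi(u)\ge\min\big(J_0(2a),\tfrac1{16}\big)\Big\}.$$
This set is bounded in $H^1$ and compact in $C^0$. By Lemma 5, the discriminant of each of its elements has only real simple zeros.

By (5) and compactness, there is $\nu_0<\frac12$ such that all roots of $G=\pm\cos\pi\nu$ are real and simple on $\mathcal K=K\times[\nu_0,\frac12]$. Lemma 2 applies to this set.

Divide the fibre into steps of length at most one, each with $\varepsilon$ small enough for (7). A lossless step conserves $\|b\|_{\ell^2}$ by (6). A lossy step therefore multiplies it by at most $1+C\varepsilon$. By (3), the sum of all the $\varepsilon$ is bounded independently of the loss profile. So $\|b(z)\|_{\ell^2}\le C\|b(0)\|_{\ell^2}$, and Lemma 2 converts this into the bound on $\Gamma$. ∎

### 4.4. Impact of the laser intensity difference

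Let the input be $a\cos t+ib\sin t$, so that the two lasers have amplitudes $(a\pm b)/2$. From here on, $b$ denotes this imbalance. Put $s_{\pm}=\sum_{n\ge1}n^{\pm1}J_n(j_0)^2$.

**Proposition.**

1. If $a^2+b^2<\frac12$, there is a protected window, whatever the imbalance.
2. Near $(a,b)=(a_*,0)$ there is a curve
$$a_c(b)=a_*-c_*|b|^{2/3}+o(|b|^{2/3}),\qquad c_*=\Big(\frac{27\,j_0\,s_-}{32\,s_+}\Big)^{1/3}\approx0.99,$$
with the following properties. For $a<a_c(b)$, the gain of the lossless fibre is bounded on a window around $\nu=\frac12$. For $a>a_c(b)$, the growth statements in part 2 of the Theorem hold for some $\nu$ arbitrarily close to $\frac12$.

*Proof.* For the first part we use an area bound of Klaus–Shaw type [19]. For all $z$,
$$\int_0^\pi|u|\,dt\le\pi\sqrt{m(0)}<\pi/2 .$$
For real $\lambda$, the first column of $e^{i\lambda t\sigma_3}T$ is a unit vector that moves with speed $|u|$. Hence $\operatorname{Re}\big(e^{i\pi\lambda}T_{11}(\pi)\big)>0$. This gives $(-1)^nG(n+\frac12)>0$ for all integers $n$, so all zeros of $G$ are real and simple. The proof of part 1 of the Theorem then applies to the set defined by $m\le m(0)$ and the bound of Lemma 1.

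For the second part, Lemma 5 and the zero count show that at $(a_*,0)$ the origin is exactly a triple zero of $G$. All other zeros are real and simple, and they remain so for nearby inputs. Perturbing $T=e^{i\sigma_2a\sin t}$ gives
$$\partial_bG(0)\big|_{b=0}=\int_{-\pi/2}^{\pi/2}\sin t\,\sin(2a\sin t)\,dt=\pi J_1(2a).$$
For $\lambda=O(\epsilon)$, $a_*-a=O(\epsilon^2)$ and $b=O(\epsilon^3)$, we therefore have
$$G/\pi=2J_1(j_0)(a_*-a)\lambda-c_3\lambda^3+J_1(j_0)\,b+O(\epsilon^4). \tag{10}$$

To find $c_3$, set $b=0$. The simple eigenvalue of $\mathcal J$ that passes through zero has slope $-s_+/(a_*s_-)$ in $a$, by first-order perturbation theory with the null vector of Sec. 4.2. Comparison with (10) gives $c_3=j_0J_1(j_0)s_-/s_+$.

By Weierstrass preparation, the three small zeros of $G$ are those of a real cubic with leading terms (10). Its discriminant changes sign on a single curve $a_c(b)$, on which $32J_1(j_0)(a_*-a)^3\sim27c_3b^2$. Tabulated Bessel values give $s_+=0.779$ and $s_-=0.377$, and hence the stated value of $c_*$.

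For $a<a_c$, all zeros are real and simple. Without loss $G$ is conserved, so Lemma 2 and (6) bound the gain.

For $a>a_c$, there is a simple zero in the upper half-plane. By Levinson's normal form [20], a real-analytic change of variable near the origin gives $G=-\zeta^3+p_1\zeta+p_0$, with real $p_0,p_1$. The zero lies on a branch of the hyperbola $(\operatorname{Im}\zeta)^2=3(\operatorname{Re}\zeta)^2-p_1$, on which $G$ is real and has no non-real critical point.

This branch runs out close to the curve $\lambda(g)$ of the case $(a_*,0)$, or close to its mirror image. Sec. 4.2 applies to both curves and provides points with small $g$ at which $h\ne0$. By Lemma 3 and a diagonal argument, $h$ depends continuously on $(a,b)$. So for $(a,b)$ close to $(a_*,0)$, $h$ is not identically zero on the branch.

Being analytic along the branch, $h$ is non-zero at points arbitrarily close to the zero of $G$. These points are modes with $\nu$ arbitrarily close to $\frac12$, and we can choose them with $\nu$ regular. Lemma 4 and (4) complete the proof. ∎

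The threshold thus has a cusp at equal intensities. For the 10% intensity difference considered in [1], $b/a\approx0.024$, and the leading term predicts a threshold power lower by about 14%. The insensitivity seen in the SRBA spectra does not extend to the noise threshold.

## 5. Conclusion

For two equal lasers, we have proved that the noise threshold of the soliton crystal is $P_*=(j_0\pi/2)^2|\beta_2|LFS^2/\gamma$. Below it, a window between the comb lines keeps its noise-to-signal ratio up to a fixed factor, at any distance and for any loss profile. At and above it no such window exists, and the logarithm of the gain of almost every sideband is of order $1/\alpha$. Loss limits the gain but leaves the threshold where it is.

For unequal lasers, the lossless threshold follows a $2/3$-power law. With loss, we have obtained only an upper and a lower bound on the threshold in that case. Its exact value, the nonlinear stage of the noise, and the effects of Raman scattering and third-order dispersion remain open.
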